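\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[centering,top=2.54cm,bottom=2.54cm,right=3.18cm,left=3.18cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KM}{\mathcal{K}_{\mathcal{M}}}
\newcommand{\SF}{\mathfrak{SF}}
\newcommand{\bC}{\mathbb{C}}

\title[A Short Proof of Voiculescu's Theorem in Factors]
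{A Short Proof of Voiculescu's Theorem in Properly Infinite Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hadwin, Ma and Shen that extends
Voiculescu's theorem to all separable properly infinite factors.
One pure state of the factor is excised by a sequence of isometries, each chosen
so that the left kernel of the state leaves room for the later ones.
This yields the finite-dimensional approximations and their mutual orthogonality
at the same time, and a single construction gives both the norm estimate and the
compactness of the error.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

\noindent
P.\,Halmos asked in \cite[Problem 8]{Hal} whether every operator on a separable
infinite-dimensional Hilbert space is a norm limit of reducible operators.
D.\,Voiculescu \cite{Voi} answered this by showing that a separable unital
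$C^*$-algebra of operators absorbs, up to small compact perturbations, every
separable unital representation that annihilates its compact elements.
W.\,Arveson \cite{Arv} rebuilt the proof around quasicentral approximate units.
Versions for nuclear algebras in more general factors were developed in
\cite{CGNN,LSS,SS}.
D.\,Hadwin, M.\,Ma and J.\,Shen \cite{HMS} then obtained a version for arbitrary
separable $C^*$-subalgebras, and deduced the density of reducible operators in
properly infinite factors, as well as bicommutant theorems.

In what follows, $\cM$ is a properly infinite factor with identity $I$, which is
\emph{separable} in the sense that its predual is.
The finite projections of $\cM$ generate a norm-closed ideal $\KM$, which is zero
in type $\mathrm{III}$.
A subalgebra is called \emph{unital} if it contains $I$.
Our purpose is to give a short proof of the following result,
\cite[Theorem 4.3]{HMS}.

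\vspace{0.2cm}
\textsc{Theorem} \ref{thm Voi}.
{\em Suppose that $\cA$ is a separable unital $C^*$-subalgebra of $\cM$, that
$\cB$ is a unital subfactor of $\cM$ of type $\mathrm{I}_\infty$, and that
$\varphi\colon\cA\to\cB$ is a unital $*$-homomorphism vanishing on $\cA\cap\KM$.

Then there are $V_1,V_2,\ldots\in\cM\otimes M_2(\bC)$ with $V_k^*V_k=I\oplus I$
and $V_kV_k^*=I\oplus0$ such that, for each $A\in\cA$, the differences
\begin{equation*}
  (A\oplus\varphi(A))-V_k^*(A\oplus0)V_k
\end{equation*}
tend to zero in norm.
When $\cM$ is semifinite, all these differences can be made to lie in
$\KM\otimes M_2(\bC)$.}
\vspace{0.2cm}

Arveson's method splits a representation into infinitely many maps that factor
through matrix algebras, approximates the $n$th one by a map
$A\mapsto V_n^*AV_n$, and adds up the operators $V_n$.
The difficulty is to control the cross terms $V_m^*AV_n$.
On a Hilbert space, $V_n$ has finite rank, and so the later operators can avoid it.
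A type $\mathrm{III}$ factor offers no such notion of smallness.

In \cite{HMS}, the individual $V_n$ come from \cite[Lemma 3.4]{CGNN} and a theorem
of U.\,Haagerup \cite[Proposition 2.1]{Haa}.
The cross terms are removed by a chain of four lemmas on cutting down projections
\cite[Lemmas 2.8--2.11]{HMS}, which involves nested infinite inductions.
A second summation, with its own orthogonality argument, then moves the error into
$\KM$ \cite[Theorem 3.4]{HMS}.
For nuclear algebras in semifinite factors, P.\,Ng and C.\,Wang \cite{NW} give
another approach, through a reduction to the multiplier algebra of a separable
simple stable subalgebra of $\KM$.
Related work of T.\,Giordano, V.\,Kaftal and P.\,Ng is announced in
\cite{HMS,NW}; we have not seen that manuscript.

We measure smallness in one irreducible representation of $\cM/\KM$.
Fix a pure state $\omega$ of $\cM$ that vanishes on $\KM$.
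The proof rests on the following statement.

\vspace{0.2cm}
\textsc{Proposition} \ref{prop isometries}.
{\em Given finite sets $\cG_n\subseteq\cM$ and numbers $\varepsilon_n>0$ for
$n\geqslant1$, there are isometries $W_n\in\cM$ such that
\begin{equation*}
  \|W_m^*XW_n-\delta_{mn}\omega(X)I\|\leqslant\varepsilon_n
  \quad\text{whenever }m\leqslant n\text{ and }X\in\cG_n.
\end{equation*}}

We choose $W_m$ so that $W_m^*X$ lies in the left kernel of $\omega$ for every $X$
that will ever be needed.
At a later step $n$, the diagonal and the off-diagonal requirements then have the
same form: finitely many elements of the left kernel must be small on the range of
$W_n$.
One spectral projection achieves this, and no earlier choice is revised.
After that, a single summation proves the theorem.
Apart from textbook facts, we quote only Arveson's partition of unity
(Lemma \ref{lem Arv}).
In particular, we assume neither the classical theorem of Voiculescu nor any other
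absorption theorem.

The individual tools are old.
The overall plan and the infinite repetition in Lemma \ref{lem absorb} are those
of \cite{Voi,Arv}, also followed in \cite{HMS}.
The case $m=n$ of Proposition \ref{prop isometries} is the excision argument of
C.\,Akemann, J.\,Anderson and G.\,Pedersen \cite[Proposition 2.2]{AAP}.
Building matrix-valued maps out of excised states goes back to E.\,Kirchberg, and
is used in \cite{EK} and \cite[Lemma 6.4]{HMS}.
Lemma \ref{lem null} combines the classical trick of almost disjoint sets with
M.\,Takesaki's argument for characterizing singular functionals
\cite[Theorem III.3.8]{Tak}.
Our contribution is to use these null projections inside the excision argument, so
that it also produces the orthogonality.

Section \ref{sec prelim} collects the preliminary facts.
Section \ref{sec main} contains the construction, and Section \ref{sec Voi}
completes the proof of Theorem \ref{thm Voi}.
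Section \ref{sec general}, which is not needed for that proof, recovers the more
general statements \cite[Theorems 3.3, 3.4 and 4.2]{HMS}.

\section{Preliminaries}\label{sec prelim}

\subsection{Ideals and Partitions of Unity}

Every infinite projection in $\cM$ is equivalent to $I$
\cite[Corollary 6.3.5]{KR}, and so has the form $WW^*$ for an isometry $W\in\cM$.
It follows that the proper ideal $\KM$ is maximal.
Indeed, if $X\notin\KM$, then the spectral projection of $|X|$ for some interval
$[\delta,\infty)$ with $\delta>0$ is infinite, and hence $X$ generates $\cM$ as an
ideal.

In order to treat all types together, put
\begin{equation*}
  \cI=\KM\ \text{ if $\cM$ is semifinite},\qquad
  \cI=\cM\ \text{ if $\cM$ is of type $\mathrm{III}$}.
\end{equation*}
For sequences in $\cM$, we write $X_k\approx Y_k$ if $X_k-Y_k\in\cI$ for all $k$
and $\|X_k-Y_k\|\to0$.
This relation is preserved by sums, adjoints and multiplication by bounded
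sequences, and $X_k^*X_k\approx0$ implies $X_k\approx0$.
For matrices it is understood entrywise.

\begin{lemma}[{\cite[Theorem 2]{Arv}}]\label{lem Arv}
Let $\mathcal{D}$ be a separable $C^*$-subalgebra of $\cB(\ell^2)$, let
$\cF\subseteq\mathcal{D}$ be finite, and let $\varepsilon>0$.
There are positive finite rank operators $E_n$ with $\sum_nE_n^2=I$ strongly, such
that $D-\sum_nE_nDE_n$ is compact for all $D\in\mathcal{D}$ and has norm at most
$\varepsilon$ for $D\in\cF$.
\end{lemma}

\subsection{A Pure State and Its Null Projections}

Fix a pure state of $\cM/\KM$, and regard it as a pure state $\omega$ of $\cM$.
Let $(\pi,\cH_\omega,\xi)$ be its GNS triple.
Then $\pi$ is irreducible, and $\ker\pi=\KM$ by maximality.
The \emph{left kernel} of $\omega$ is the left ideal
\begin{equation*}
  \cL=\{X\in\cM\colon\omega(X^*X)=0\}=\{X\in\cM\colon\pi(X)\xi=0\}.
\end{equation*}
We recall the well-known inclusion
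\begin{equation}\label{equ kernel}
  \ker\omega\subseteq\cL+\cL^*.
\end{equation}
If $\omega(X)=0$, then $\pi(X)\xi\perp\xi$.
Kadison's transitivity theorem \cite[Theorem 5.4.3]{KR} gives a selfadjoint
$H\in\cM$ such that $\pi(H)$ annihilates $\xi$ and fixes $\pi(X)\xi$.
Hence $X=(X-HX)+(X^*H)^*\in\cL+\cL^*$.

\begin{lemma}\label{lem null}
Let $\xi_1,\xi_2,\ldots\in\cH_\omega$.
Every infinite projection $Q\in\cM$ has an infinite subprojection $Q'$ such that
$\pi(Q')\xi_k=0$ for all $k$.
\end{lemma}

\begin{proof}
{\bf Case I.} Let $\cM$ be semifinite.
Choose orthogonal, equivalent, nonzero finite projections
$P_1,P_2,\ldots\leqslant Q$.
Let $\{N_t\}_{t\in\mathbb{R}}$ be infinite sets of positive integers with pairwise
finite intersections.
(Enumerate the rationals, and take a sequence of distinct rationals converging to
each $t$.)
The projections $Q_t=\sum_{j\in N_t}P_j$ are infinite, and $Q_sQ_t\in\KM$ for
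$s\ne t$.
Thus the $\pi(Q_t)$ are mutually orthogonal, and each $\xi_k$ is annihilated by
all but countably many of them.
Some $Q_t$ therefore serves as $Q'$.

{\bf Case II.} Let $\cM$ be of type $\mathrm{III}$.
After rescaling, we have $\sum_k\|\xi_k\|^2<\infty$.
Put $\rho=\sum_k\langle\pi(\cdot)\xi_k,\xi_k\rangle$, and choose a normal positive
functional $\mu$ with $\mu(Q)>\rho(Q)$.
Take a maximal orthogonal family of nonzero projections $P_j\leqslant Q$ with
$\mu(P_j)\leqslant\rho(P_j)$.
Since $\mu(\sum_jP_j)\leqslant\sum_j\rho(P_j)\leqslant\rho(Q)<\mu(Q)$, the
projection $Q'=Q-\sum_jP_j$ is nonzero, hence infinite.
By maximality, $\rho\leqslant\mu$ on the subprojections of $Q'$, and so on all
positive elements of $Q'\cM Q'$.
The vector functional of $\pi$ at $\pi(Q')\xi_k$ is thus dominated by
$\mu(Q'\cdot Q')$, and is normal.
If this vector were nonzero, it would be cyclic.
Then $\pi$ would be a faithful normal irreducible representation, and $\cM$ would
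be of type $\mathrm{I}$.
Therefore $\pi(Q')\xi_k=0$.
\end{proof}

\subsection{Factorable Maps and Elementary Maps}

From now on, $\cA$ is a separable unital $C^*$-subalgebra of $\cM$.

\begin{definition}\label{def maps}
A map $\cA\to\cM$ is \emph{factorable} if it equals $\eta\circ\sigma$, where
$\sigma\colon\cA\to M_r(\bC)$ and $\eta\colon M_r(\bC)\to\cM$ are completely
positive and $\sigma$ vanishes on $\cA\cap\KM$.
It is \emph{$\cI$-factorable} if, in addition, $\eta$ can be taken with values in
$\cI$.
A map is \emph{elementary} if it has the form
\begin{equation*}
  A\mapsto\sum_{i,j=1}^r\omega(X_i^*AX_j)\,Y_i^*Y_j,
  \qquad\text{where }X_j\in\cM\text{ and }Y_j\in\cI.
\end{equation*}
\end{definition}

All these maps are positive.
We call a sequence of positive maps $\psi_n\colon\cA\to\cM$ \emph{summable} if the
partial sums of $\sum_n\psi_n(I)$ are bounded.
By monotone convergence on positive elements, $\sum_n\psi_n(A)$ then converges
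strongly for each $A\in\cA$, in any order, and defines a bounded positive map.

The next lemma is the usual Hahn--Banach argument for the density of vector states.

\begin{lemma}\label{lem elementary}
Every $\cI$-factorable map $\eta\circ\sigma$ is a pointwise-norm limit of finite
sums of elementary maps.
\end{lemma}

\begin{proof}
On $M_r(\cA)$, consider the positive functionals
\begin{equation*}
  f([A_{ij}])=\sum_{i,j}\sigma(A_{ij})_{ij},\qquad
  f_X([A_{ij}])=\sum_{i,j}\omega(X_i^*A_{ij}X_j)
  \quad\big(X=(X_1,\ldots,X_r)\in\cM^r\big).
\end{equation*}
Suppose that $H\in M_r(\cA)$ is selfadjoint and $f_X(H)\geqslant0$ for all $X$.
Since $\xi$ is cyclic, $[\pi(H_{ij})]\geqslant0$.
So the negative part of $H$ lies in $M_r(\cA\cap\KM)$, and $f(H)\geqslant0$.
By the Hahn--Banach theorem, $f$ is a weak$^*$ limit of finite sums of the $f_X$.
Evaluating at $A\otimes e_{ij}$, we see that $\sigma$ is a pointwise-norm limit of
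finite sums of maps $A\mapsto[\omega(X_i^*AX_j)]$.

The matrix $[\eta(e_{ij})]\in M_r(\cI)$ is positive.
If $[Y_{ij}]\in M_r(\cI)$ is its square root, then
$\eta(e_{ij})=\sum_lY_{li}^*Y_{lj}$.
Hence $A\mapsto\eta([\omega(X_i^*AX_j)])$ is a sum of $r$ elementary maps.
\end{proof}

\section{The Approximation Theorem}\label{sec main}

\begin{proposition}\label{prop isometries}
Given finite sets $\cG_n\subseteq\cM$ and numbers $\varepsilon_n>0$ for
$n\geqslant1$, there are isometries $W_n\in\cM$ such that
\begin{equation*}
  \|W_m^*XW_n-\delta_{mn}\omega(X)I\|\leqslant\varepsilon_n
  \quad\text{whenever }m\leqslant n\text{ and }X\in\cG_n.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\cG=\bigcup_n\cG_n$.
We choose the $W_n$ in turn, with the additional property $W_n^*\cG\subseteq\cL$.
Suppose that $W_m$ has been chosen for $m<n$.
For $X\in\cG_n$, use \eqref{equ kernel} to write $X-\omega(X)I=L_X+R_X^*$ with
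$L_X,R_X\in\cL$.
Then
\begin{equation*}
  \mathcal{Z}=\{L_X,R_X\colon X\in\cG_n\}\cup\{W_m^*X\colon m<n,\ X\in\cG_n\}
\end{equation*}
is a finite subset of $\cL$.
Let $Q$ be the spectral projection of $H=\sum_{Z\in\mathcal{Z}}Z^*Z$ for
$[0,\varepsilon_n^2/4]$.
Since $\omega(H)=0$ and $I-Q\leqslant4\varepsilon_n^{-2}H$, we have $\omega(Q)=1$.
So $Q$ is infinite.
By Lemma \ref{lem null}, there is an infinite projection $Q'\leqslant Q$ such that
$\pi(Q')$ annihilates the countable set $\pi(\cG)\xi$.

Let $W_n$ be an isometry with $W_nW_n^*=Q'$.
Then $W_n^*\cG\subseteq\cL$, and
$\|ZW_n\|\leqslant\|QHQ\|^{1/2}\leqslant\varepsilon_n/2$ for all
$Z\in\mathcal{Z}$.
Taking $Z=W_m^*X$ gives the estimate for $m<n$.
For $m=n$, we have
\begin{equation*}
  \|W_n^*XW_n-\omega(X)I\|\leqslant\|L_XW_n\|+\|R_XW_n\|\leqslant\varepsilon_n.
  \qedhere
\end{equation*}
\end{proof}

The projection $P$ in the next theorem is only used in Section \ref{sec general}.

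\begin{theorem}\label{thm approx}
Let $\psi=\sum_{n\geqslant1}\psi_n$ for a summable sequence of $\cI$-factorable
maps $\psi_n\colon\cA\to\cM$.
Let $\cF\subseteq\cA$ be finite, $\varepsilon>0$, and $P\in\cM$ a finite
projection.

Then there is $V\in\cM$ with $PV=0$ such that $\psi(A)-V^*AV$ lies in $\cI$ for
all $A\in\cA$ and has norm at most $2\varepsilon$ for $A\in\cF$.
\end{theorem}

\begin{proof}
Choose finite selfadjoint sets
$\cF\cup\{I\}\subseteq\cF_1\subseteq\cF_2\subseteq\cdots$ whose union $\cF_\infty$
is dense in $\cA$.
By Lemma \ref{lem elementary}, there is a finite sum of elementary maps that is
within $2^{-n}\varepsilon$ of $\psi_n$ on $\cF_n$.
List all the elementary maps so obtained in one sequence,
\begin{equation*}
  \theta_n(A)=\sum_{i,j}\omega(X_{n,i}^*AX_{n,j})\,Y_{n,i}^*Y_{n,j}
  \qquad(n\geqslant1).
\end{equation*}
This sequence is summable because $I\in\cF_1$.
Put $\theta=\sum_n\theta_n$.
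For $A\in\cF_\infty$, the difference $\psi(A)-\theta(A)$ is the sum of a
norm-convergent series in $\cI$, and its norm is at most $\varepsilon$ if
$A\in\cF$.
Replacing $X_{n,j}$ by $(I-P)X_{n,j}$ does not change $\theta_n$, so we may assume
$PX_{n,j}=0$.

Let $c_n=1+\max_{m\leqslant n}\sum_j\|Y_{m,j}\|$.
Apply Proposition \ref{prop isometries} with
$\varepsilon_n=4^{-n}c_n^{-2}\varepsilon$ and with $\cG_n$ the set of all
$X_{m,i}^*AX_{n,j}$ for $m\leqslant n$ and $A\in\cF_n$.
Define
\begin{equation*}
  V_n=\sum_jX_{n,j}W_nY_{n,j},\qquad
  D_{mn}(A)=V_m^*AV_n-\delta_{mn}\theta_n(A).
\end{equation*}
Then
\begin{equation*}
  D_{mn}(A)=\sum_{i,j}Y_{m,i}^*
  \big(W_m^*X_{m,i}^*AX_{n,j}W_n-\delta_{mn}\omega(X_{m,i}^*AX_{n,j})I\big)Y_{n,j}
  \in\cI,
\end{equation*}
and this has norm at most $4^{-n}\varepsilon$ if $m\leqslant n$ and $A\in\cF_n$.
Since $D_{nm}(A)=D_{mn}(A^*)^*$, we get
\begin{equation}\label{equ cross}
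  \|D_{mn}(A)\|\leqslant2^{-m-n}\varepsilon
  \quad\text{for all }m,n\geqslant1\text{ and }A\in\cF_{\max\{m,n\}}.
\end{equation}
Taking $A=I$, we find that every unit vector $x$ in the space on which $\cM$ acts
satisfies
\begin{equation*}
  \Big\|\sum_{n=p}^qV_nx\Big\|^2
  \leqslant\sum_{n\geqslant p}\langle\theta_n(I)x,x\rangle+4^{1-p}\varepsilon.
\end{equation*}
So $\sum_nV_n$ has bounded partial sums and converges strongly to some $V\in\cM$,
and $PV=0$.
For $A\in\cF_\infty$, passing to the weak limit gives
\begin{equation*}
  V^*AV-\theta(A)=\sum_{m,n}D_{mn}(A).
\end{equation*}
By \eqref{equ cross}, this series converges absolutely in $\cI$, and its sum has
norm at most $\varepsilon$ if $A\in\cF$.
This proves the norm estimate, and also that $\psi(A)-V^*AV\in\cI$ for
$A\in\cF_\infty$.
The latter extends to all $A\in\cA$ by continuity.
\end{proof}

\section{Generalized Voiculescu's Theorem}\label{sec Voi}

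Given a unital $*$-homomorphism $\varphi\colon\cA\to\cM$ and isometries
$T_1,T_2,\ldots\in\cM$ with $\sum_nT_nT_n^*=I$, we write
\begin{equation*}
  \varphi^\infty(A)=\sum_nT_n\varphi(A)T_n^*.
\end{equation*}
This is again a unital $*$-homomorphism.

\begin{lemma}\label{lem absorb}
Suppose that $U_k\in\cM$ and $U_k^*AU_k\approx\varphi^\infty(A)$ for all
$A\in\cA$.
Then there are $V_k\in\cM\otimes M_2(\bC)$ with $V_k^*V_k=I\oplus I$ and
$V_kV_k^*=I\oplus0$ such that
\begin{equation*}
  V_k^*(A\oplus0)V_k\approx A\oplus\varphi(A)\quad\text{for all }A\in\cA.
\end{equation*}
\end{lemma}

\begin{proof}
We have $U_k^*U_k\approx I$.
After discarding finitely many terms and replacing $U_k$ by
$U_k(U_k^*U_k)^{-1/2}$, we may assume that each $U_k$ is an isometry.
Expanding the product and using that $\varphi^\infty$ is multiplicative, we get
\begin{equation*}
  \big(AU_k-U_k\varphi^\infty(A)\big)^*\big(AU_k-U_k\varphi^\infty(A)\big)\approx0.
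\end{equation*}
Hence $AU_k\approx U_k\varphi^\infty(A)$ and, by taking adjoints,
$U_k^*A\approx\varphi^\infty(A)U_k^*$ for all $A\in\cA$.

The isometry $S=\sum_nT_{n+1}T_n^*$ commutes with $\varphi^\infty(\cA)$.
Moreover, $SS^*+T_1T_1^*=I$ and $\varphi^\infty(A)T_1=T_1\varphi(A)$.
Put
\begin{equation*}
  S_k=I-U_kU_k^*+U_kSU_k^*,\qquad
  V_k=\begin{pmatrix}S_k&U_kT_1\\0&0\end{pmatrix}.
\end{equation*}
The operators $S_k$ and $U_kT_1$ are isometries whose range projections add up to
$I$, so $V_k^*V_k=I\oplus I$ and $V_kV_k^*=I\oplus0$.
The relations above give $AS_k\approx S_kA$ and
$AU_kT_1\approx U_kT_1\varphi(A)$.
Thus $(A\oplus0)V_k\approx V_k(A\oplus\varphi(A))$, and it remains to multiply by
$V_k^*$ on the left.
\end{proof}

\begin{theorem}\label{thm Voi}
Suppose that $\cA$ is a separable unital $C^*$-subalgebra of $\cM$, that $\cB$ is
a unital subfactor of $\cM$ of type $\mathrm{I}_\infty$, and that
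$\varphi\colon\cA\to\cB$ is a unital $*$-homomorphism vanishing on $\cA\cap\KM$.

Then there are $V_1,V_2,\ldots\in\cM\otimes M_2(\bC)$ with $V_k^*V_k=I\oplus I$
and $V_kV_k^*=I\oplus0$ such that, for each $A\in\cA$, the differences
\begin{equation*}
  (A\oplus\varphi(A))-V_k^*(A\oplus0)V_k
\end{equation*}
tend to zero in norm.
When $\cM$ is semifinite, all these differences can be made to lie in
$\KM\otimes M_2(\bC)$.
\end{theorem}

\begin{proof}
The conclusion does not mention $\cB$, so we are free to enlarge it.
We arrange that the minimal projections of $\cB$ lie in $\cI$.
This can only fail if $\cM$ is semifinite and a minimal projection $E$ of $\cB$ is
infinite in $\cM$.
In that case
\begin{equation*}
  \cM\cong E\cM E\,\overline{\otimes}\,\cB
  \cong\mathcal{N}\,\overline{\otimes}\,\cB(\ell^2)\,\overline{\otimes}\,\cB
\end{equation*}
for a finite factor $\mathcal{N}$, and we replace $\cB$ by
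$\cB(\ell^2)\,\overline{\otimes}\,\cB$.
Now $\cI$ contains all compact operators of $\cB\cong\cB(\ell^2)$.

Choose the isometries $T_n$ in $\cB$, so that $\varphi^\infty$ maps $\cA$ into
$\cB$.
Let $\cF\subseteq\cA$ be finite and $\varepsilon>0$.
Apply Lemma \ref{lem Arv} to $\varphi^\infty(\cA)$ and $\varphi^\infty(\cF)$ to
obtain $E_n\in\cB$ with range projections $P_n$.
The map $A\mapsto E_n\varphi^\infty(A)E_n$ is $\cI$-factorable through the matrix
algebra $P_n\cB P_n$, by means of $\sigma(A)=P_n\varphi^\infty(A)P_n$ and
$\eta(X)=E_nXE_n$.
These maps form a summable sequence since $\sum_nE_n^2=I$.
Theorem \ref{thm approx}, applied to their sum, gives $U\in\cM$ such that
$\varphi^\infty(A)-U^*AU$ lies in $\cI$ for all $A\in\cA$ and has norm at most
$3\varepsilon$ for $A\in\cF$.

Let $\cF$ run through an increasing sequence of finite sets that contain $I$ and
have dense union, and let $\varepsilon\to0$.
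We obtain a bounded sequence $\{U_k\}$ with $U_k^*AU_k\approx\varphi^\infty(A)$ for
all $A\in\cA$.
Now Lemma \ref{lem absorb} applies.
\end{proof}

\section{Limits of Sums of Factorable Maps}\label{sec general}

As in \cite[Definition 2.5]{HMS}, let $\SF$ be the set of sums of summable
sequences of factorable maps $\cA\to\cM$, and let $\widehat{\SF}$ be its
pointwise-norm closure.
The results of \cite{HMS} on this larger class also follow from
Theorem \ref{thm approx}.

\begin{theorem}\label{thm general approx}
Let $\psi\in\widehat{\SF}$, and let $P\in\cM$ be a finite projection.
Then there are $V_k\in\cM$ with $PV_k=0$ and $V_k^*AV_k\approx\psi(A)$ for all
$A\in\cA$.
If $\psi(I)$ is a projection, we can also arrange that $V_k^*V_k=\psi(I)$.
\end{theorem}

\begin{proof}
Fix a finite set $\cF\subseteq\cA$ and $\varepsilon>0$, and choose $\cF_n$ and
$\cF_\infty$ as in the proof of Theorem \ref{thm approx}.
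We first find positive $E_n\in\cI$ with
\begin{equation}\label{equ partition}
  \sum_nE_n^2=I,\qquad
  \|\psi(A)E_n-E_n\psi(A)\|\leqslant2^{-n}\varepsilon\quad\text{for }A\in\cF_n.
\end{equation}
In type $\mathrm{III}$, take $E_1=I$ and $E_n=0$ for $n>1$.
In the semifinite case, let $\mathcal{D}$ be the separable $C^*$-algebra generated
by $\psi(\cA)$ and a sequence of finite projections increasing to $I$.
By \cite[Theorem 1]{Arv}, the ideal $\mathcal{D}\cap\KM$ has an increasing
approximate unit $\{C_n\}_{n\geqslant1}$ of positive contractions with
$\|DC_n-C_nD\|\to0$ for all $D\in\mathcal{D}$.
Necessarily $C_n\to I$ strongly.
The square root is a uniform limit of polynomials on $[0,1]$.
So, after we pass to a subsequence and put $C_0=0$, the operators
$E_n=(C_n-C_{n-1})^{1/2}$ satisfy \eqref{equ partition}.

Choose $\chi_n\in\SF$ within $2^{-n}\varepsilon$ of $\psi$ on $\cF_n$, and put
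$\chi(A)=\sum_nE_n\chi_n(A)E_n$.
Since $E_n\in\cI$ and $\|\chi_n(I)\|\leqslant\|\psi(I)\|+\varepsilon$, expanding
each $\chi_n$ writes $\chi$ as the sum of a summable sequence of $\cI$-factorable
maps.
For $A\in\cF_\infty$, the series
\begin{equation*}
  \psi(A)-\chi(A)=\sum_n\Big(\big(\psi(A)E_n-E_n\psi(A)\big)E_n
  +E_n\big(\psi(A)-\chi_n(A)\big)E_n\Big)
\end{equation*}
converges in norm in $\cI$, and its sum has norm at most $2\varepsilon$ if
$A\in\cF$.
By continuity, $(\psi-\chi)(\cA)\subseteq\cI$.
Apply Theorem \ref{thm approx} to $\chi$, and vary $\cF$ and $\varepsilon$ as in
the proof of Theorem \ref{thm Voi}.
This gives the sequence $\{V_k\}$.

If $Q=\psi(I)$ is a projection, then $\psi(A)=Q\psi(A)Q$ and
$QV_k^*V_kQ\approx Q$.
Discard finitely many terms, and replace $V_k$ by $V_k(QV_k^*V_kQ)^{-1/2}$, with
the inverse taken in $Q\cM Q$.
\end{proof}

\begin{theorem}\label{thm general Voi}
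The conclusion of Theorem \ref{thm Voi} holds for every unital $*$-homomorphism
$\varphi\colon\cA\to\cM$ that belongs to $\widehat{\SF}$.
\end{theorem}

\begin{proof}
If $\chi\in\SF$, then $A\mapsto\sum_nT_n\chi(A)T_n^*$ also lies in $\SF$, and its
value at $A$ is at distance $\|\chi(A)-\varphi(A)\|$ from $\varphi^\infty(A)$.
Hence $\varphi^\infty\in\widehat{\SF}$.
Now combine Theorem \ref{thm general approx} with Lemma \ref{lem absorb}.
\end{proof}

\begin{remark}
Theorem \ref{thm general Voi} is \cite[Theorem 4.2]{HMS}, and
Theorem \ref{thm general approx} contains \cite[Theorem 3.4]{HMS}.
It also gives \cite[Theorem 3.3]{HMS}, where $\cA$ may be nonseparable and only
pointwise-norm approximation is asserted: restrict $\psi$ to the unital
$C^*$-algebra generated by the given finite set.
Finally, the separability of the predual of $\cM$ was used only through countable
decomposability, so all the results above hold under that weaker assumption.
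\end{remark}

\end{document}
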